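\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tv}[1]{\lVert #1 \rVert_{\textnormal{TV}}}

\begin{document}

\title{A Short Proof of Cutoff for the One-sided Transposition Shuffle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{one-sided transposition shuffle} repeatedly swaps a uniformly chosen card with a uniformly chosen card at or below it. Bate, Connor and Matheau-Raven proved that it has a total variation cutoff at time $n\log n$. We give a short, self-contained proof of their theorem, with bounds that hold for each finite deck. For the upper bound we observe that the moves of the shuffle are the steps of the Fisher--Yates algorithm, and that these steps commute in distribution. For the lower bound we observe that positions in the top half of the deck are touched in a negatively correlated way. No representation theory or coupling is needed.
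\end{abstract}

\begin{quotation}
\noindent Keywords and phrases:\\
\textsc{Card shuffling; Cutoff phenomenon; Fisher--Yates algorithm; Jucys--Murphy elements; Coupon collecting}
\end{quotation}

\section{Introduction}

Take a deck of $n$ cards and number its positions by $[n]=\{1,\dots,n\}$, starting at the bottom. The deck can be randomised perfectly in $n$ moves: for $j=1,\dots,n$ in turn, exchange the card in position $j$ with the card in a uniformly chosen position of $[j]$. This is a form of the Fisher--Yates algorithm \cite[Section 3.4.2]{Knuth}. If $j$ is instead drawn at random before each move, the result is the \emph{one-sided transposition shuffle}, a relative of the random transposition shuffle of Diaconis and Shahshahani \cite{DS}.

Bate, Connor and Matheau-Raven \cite{BCM} introduced this shuffle and proved that it has a cutoff at time $n\log n$. For the upper bound they computed all of its eigenvalues by lifting eigenvectors between Specht modules, and then estimated a sum over standard Young tableaux. For the lower bound they dominated the number of touched cards by an auxiliary counting process with jumps of size one and two, and analysed its holding times.

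The simplest earlier proof known to us is in Matheau-Raven's thesis \cite[Section 3.7]{MR}, where the eigenvalues are avoided: the first time at which every value of $j$ has been drawn is shown to be a strong stationary time, in the sense of Aldous and Diaconis \cite{AD}. That argument, which Deng and Tan \cite{DT} extended to generalised symmetric groups, follows the conditional law of the card in each position given all the cards above it. It uses an induction on time, with a case analysis of the next transposition. The lower bound in both works rests on that of \cite{BCM}.

In this note we remove both the induction on time and the auxiliary process. We first fix some notation.

\begin{defn}\label{def:shuffle}
Let $(L^s,R^s)_{s\ge1}$ be independent pairs of positions, chosen by the left and right hands, where $R^s$ is uniform on $[n]$ and, given $R^s$, the position $L^s$ is uniform on $[R^s]$. After $t$ steps the one-sided transposition shuffle has applied the permutation
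\[ X^t=(L^t\,R^t)\cdots(L^1\,R^1)\in S_n\,, \]
where $(j\,j)$ means the identity. We denote the law of $X^t$ by $P_n^t$, and put $P_n=P_n^1$.
\end{defn}

Write $\pi_n$ for the uniform distribution on $S_n$, and $\tv{\mu-\nu}=\max_{B\subseteq S_n}|\mu(B)-\nu(B)|$ for total variation distance. Times which are not integers may be rounded in either direction.

\begin{defn}
The shuffle has a \emph{cutoff} at time $t_n$, with \emph{window} $w_n=o(t_n)$, if
\[ \lim_{c\to\infty}\limsup_{n\to\infty}\tv{P_n^{t_n+cw_n}-\pi_n}=0
\quad\text{and}\quad
\lim_{c\to\infty}\liminf_{n\to\infty}\tv{P_n^{t_n-cw_n}-\pi_n}=1\,. \]
\end{defn}

Our aim is to prove the main theorem of \cite{BCM}.

\begin{thm}[Theorem 3 of \cite{BCM}]\label{thm:main}
There is a cutoff for $P_n$ at time $n\log n$. Moreover, if $c_1>0$ and $c_2>2$ then
\begin{align}
\limsup_{n\to\infty}\,\tv{P_n^{n\log n+c_1n}-\pi_n}&\le\sqrt2\,e^{-c_1}\,,\label{eq:UB}\\
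\liminf_{n\to\infty}\,\tv{P_n^{n\log n-n\log\log n-c_2n}-\pi_n}&\ge1-\frac{\pi^2}{6(c_2-2)^2}\,.\label{eq:LB}
\end{align}
\end{thm}

We shall obtain it from the following pair of inequalities, which allow the right hand sides of \eqref{eq:UB} and \eqref{eq:LB} to be improved to $e^{-c_1}$ and $1-e^{1-c_2}$.

\begin{thm}\label{thm:finite}
For all integers $n\ge2$, $t\ge0$ and $1\le m\le n/2$,
\[ 1-\frac{e^{t/(n-m)}}{m}-\frac mn\;\le\;\tv{P_n^t-\pi_n}\;\le\;ne^{-t/n}\,. \]
\end{thm}

The upper bound in Theorem~\ref{thm:finite} also follows from the strong stationary time of \cite{MR}, so our contribution there is the proof. It combines two classical facts, both proved below: the Fisher--Yates algorithm is correct, and the Jucys--Murphy elements commute \cite{Jucys,Murphy}. Arfaee and Nestoridi \cite{AN} have used these elements to simplify the computation of eigenvalues for related shuffles. Our point is that commutativity by itself bounds the mixing time. For the lower bound we keep the test event of \cite{BCM}, which adapts the fixed point argument of \cite{DS}. We then show that the usual second moment estimate for coupon collecting (see e.g.\ \cite{LP}) applies to it directly, in spite of the dependence between the two hands.

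The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower} respectively. Section~\ref{sec:biased}, which is not needed for Theorem~\ref{thm:main}, records what the upper bound argument gives when the right hand is biased.

\section{Upper Bound}\label{sec:upper}

We identify a distribution $\mu$ on $S_n$ with the formal sum $\sum_\sigma\mu(\sigma)\sigma$. The product $\mu\nu$ is then the law of the product of independent samples from $\mu$ and $\nu$; in particular $\mu\pi_n=\pi_n$ for every distribution $\mu$. A step in which the right hand chooses position $j$ has law
\[ Q_j=\frac1j\sum_{i=1}^{j}(i\,j)\,. \]
(The Jucys--Murphy elements are the sums $jQ_j-\mathrm{id}$.)

\begin{lemma}\label{lem:commute}
The distributions $Q_1,\dots,Q_n$ commute, and their product is $\pi_n$.
\end{lemma}

\begin{proof}
View $S_k$ as the subgroup of $S_n$ fixing every position above $k$. If $\rho\in S_{k-1}$ then $\rho\,(i\,k)\,\rho^{-1}=(\rho(i)\,k)$, so conjugation by $\rho$ permutes the terms of $Q_k$. Hence $\rho$ commutes with $Q_k$. For $j<k$ all terms of $Q_j$ lie in $S_{k-1}$, and so $Q_jQ_k=Q_kQ_j$.

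Each $\sigma\in S_k$ can be written in exactly one way as $(i\,k)\rho$ with $i\in[k]$ and $\rho\in S_{k-1}$, namely by taking $i=\sigma(k)$. Thus $Q_k\pi_{k-1}=\pi_k$. Since $Q_1=\pi_1$, we get $Q_n\cdots Q_1=\pi_n$.
\end{proof}

Now condition on the right hand's choices $R^1,\dots,R^t$, so that $X^t$ has law $Q_{R^t}\cdots Q_{R^1}$. If these choices include every element of $[n]$, then by Lemma~\ref{lem:commute} we may move one copy of each $Q_j$ to the right, giving
\[ Q_{R^t}\cdots Q_{R^1}=\mu\,Q_n\cdots Q_1=\mu\pi_n=\pi_n\,, \]
where the distribution $\mu$ is the product of the remaining factors. Therefore $P_n^t=(1-\varepsilon)\pi_n+\varepsilon\nu$ for some distribution $\nu$, where $\varepsilon$ is the probability that the right hand has missed a position. By a union bound,
\begin{equation}\label{eq:coupon}
\tv{P_n^t-\pi_n}\le\varepsilon\le n\left(1-\frac1n\right)^t\le ne^{-t/n}\,.
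\end{equation}
This is the upper bound in Theorem~\ref{thm:finite}. At time $t=n\log n+c_1n$ it tends to $e^{-c_1}$, which proves \eqref{eq:UB}.

\section{Lower Bound}\label{sec:lower}

Fix $1\le m\le n/2$, let $V=\{n-m+1,\dots,n\}$ consist of the top $m$ positions, and let $B$ be the set of permutations with a fixed point in $V$. A uniform permutation fixes any given position with probability $1/n$, so $\pi_n(B)\le m/n$.

Say that step $s$ \emph{touches} position $j$ if $j\in\{L^s,R^s\}$, and let $U$ be the number of positions in $V$ which none of the first $t$ steps touches. An untouched position is fixed by $X^t$, so $P_n^t(B)\ge\PP(U>0)$.

\begin{lemma}\label{lem:untouched}
We have $\PP(U=0)\le e^{t/(n-m)}/m$.
\end{lemma}

We finish the proofs of both theorems first, and then return to the lemma. It gives
\[ \tv{P_n^t-\pi_n}\ge P_n^t(B)-\pi_n(B)\ge1-\frac{e^{t/(n-m)}}{m}-\frac mn\,, \]
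which completes Theorem~\ref{thm:finite}. Now let $n\to\infty$ with $m=\lceil n/\log n\rceil$ and $t\sim n\log n$. Then $\frac{t}{n-m}-\frac tn=\frac{tm}{n(n-m)}\to1$, and so
\begin{equation}\label{eq:asymptotic}
\tv{P_n^t-\pi_n}\ge1-(e+o(1))\,\frac{\log n}{n}\,e^{t/n}-o(1)\,.
\end{equation}
At time $t=n\log n-n\log\log n-c_2n$ the right hand side tends to $1-e^{1-c_2}$. This proves \eqref{eq:LB}, because the inequality $e^y\ge y^2/2$ at $y=c_2-2>0$ gives
\[ e^{1-c_2}\le\frac{2}{e\,(c_2-2)^2}<\frac{\pi^2}{6(c_2-2)^2}\,. \]
Finally, for any $c>1$, \eqref{eq:coupon} and \eqref{eq:asymptotic} show that the distance tends to $0$ at time $n\log n+cn\log\log n$ and to $1$ at time $n\log n-cn\log\log n$. So there is a cutoff at $n\log n$ with window $n\log\log n$, and Theorem~\ref{thm:main} follows.

\begin{proof}[Proof of Lemma~\ref{lem:untouched}]
A step touches $j$ when the right hand chooses $j$, or when it chooses some $k>j$ and the left hand chooses $j$. This has probability $p_j=\frac1n\bigl(1+\sum_{k=j+1}^n\frac1k\bigr)$. Each of the $n-j$ terms $1/k$ lies between $1/n$ and $1/j$, so
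\begin{equation}\label{eq:pj}
\frac1n\left(2-\frac jn\right)\le p_j\le\frac1j\,.
\end{equation}

Let $i<j$ be positions in $V$, and put $x=1-j/n$, so that $0\le x\le1/2$. Using $p_i\ge p_j$ and \eqref{eq:pj},
\[ p_ip_j\ge\frac{(1+x)^2}{n^2}\ge\frac{1+2x}{n^2}\ge\frac{1}{n^2(1-x)}=\frac1{nj}\,. \]
But $1/(nj)$ is exactly the probability that a step touches both $i$ and $j$. Writing $A_j$ for the event that $j$ is untouched after $t$ steps, we deduce that
\[ \PP(A_i\cap A_j)=\left(1-p_i-p_j+\frac1{nj}\right)^t\le(1-p_i)^t(1-p_j)^t=\PP(A_i)\,\PP(A_j)\,. \]
Thus $U$ is a sum of indicators with non-positive covariances, and so $\Var[U]\le\E[U]$.

For $j\in V$, \eqref{eq:pj} also gives $1-p_j\ge\bigl(1+\frac1{j-1}\bigr)^{-1}\ge e^{-1/(j-1)}\ge e^{-1/(n-m)}$. Hence $\E[U]\ge me^{-t/(n-m)}$, and by Chebyshev's inequality
\[ \PP(U=0)\le\frac{\Var[U]}{\E[U]^2}\le\frac1{\E[U]}\le\frac{e^{t/(n-m)}}{m}\,.\qedhere \]
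\end{proof}

\section{Biased One-sided Transpositions}\label{sec:biased}

The paper \cite{BCM} also considers the shuffle $P_{n,w}$ in which the right hand chooses $j$ with probability $w(j)/N$, where the weights $w(j)$ are positive and $N=w(1)+\dots+w(n)$. In Section~\ref{sec:upper} the law of the right hand entered only through the union bound in \eqref{eq:coupon}, so the same argument proves the following.

\begin{corollary}
For all positive weights and all integers $t\ge0$,
\[ \tv{P_{n,w}^t-\pi_n}\le\sum_{j=1}^n\left(1-\frac{w(j)}{N}\right)^t\,. \]
\end{corollary}

If $w(j)=j^\alpha$ with $\alpha\le0$ then every weight is at least $n^\alpha$, so the distance is at most $e^{-c}$ once $t\ge Nn^{-\alpha}(\log n+c)$. This matches the cutoff time found in \cite{BCM}. For $\alpha>0$ the right hand rarely visits the bottom of the deck, and the corollary does not reach the cutoff time. In particular, it does not give the mixing time of random transpositions.

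\end{document}
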